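\documentclass[reqno,10pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb,mathtools,mathrsfs,longtable}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{{\rm X}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\D}{{\rm D}}
\newcommand{\sfd}{{\sf d}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\1}{\mathbf 1}
\newcommand{\LIP}{{\rm LIP}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\lip}{{\rm lip}}
\newcommand{\Der}{{\rm Der}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\M}{\mathscr M}
\newcommand{\T}{\mathscr T}
\newcommand{\fr}{\penalty-20\null\hfill\(\blacksquare\)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
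\newtheorem{remark}[theorem]{Remark}

\title{The dependence of weak upper gradients on the exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all the ways in which the minimal \(p\)-weak upper gradients of Lipschitz functions can depend on \(p\) on a subset of a metric measure space: they are given by the increasing families of modules of Weaver derivations. In dimension \(N\) the dependence consists of at most \(N\) jumps, whose positions are arbitrary. We also obtain the corresponding classification for the tangent bundles of measures on \(\R^n\).
\end{abstract}

\section{Introduction}
On a metric measure space \((\X,\sfd,\mu)\), a Lipschitz function \(f\) has a minimal weak upper gradient \(|\D f|_{p,\mu}\) for each exponent \(p\in(1,\infty)\), and this is non-decreasing in \(p\). It does not depend on \(p\) in doubling spaces with a \((1,1)\)-Poincar\'e inequality \cite{Che}, in \({\sf RCD}(K,\infty)\) spaces \cite{GH}, and in spaces with the bounded interpolation property \cite{GN}. Whether the exponent matters in general was asked in \cite[Open problems 2.49 and 2.53]{BB} and in \cite{AGS,ACM}. Di Marino and Speight \cite{DS} showed that it does. They built a doubling weight on \(\R^n\) for which all weak gradients vanish up to a critical exponent and are the classical ones beyond it. They also gave a complete description for measures on the real line.

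This leaves the problem of determining which kinds of dependence on \(p\) are possible, beyond the real line. Only necessary conditions seem to be known. For a measure on \(\R^n\), or on a separable Banach space with the Radon--Nikod\'ym property, the weak gradient of a smooth function is the norm of its differential on a tangent bundle \(T^p_\mu\) \cite{BBS,PR}. In \(\R^n\) this bundle lies in the decomposability bundle of \(\mu\), possibly strictly \cite{ABM}. In metric spaces of finite Hausdorff dimension, the cotangent bundles for different exponents are linked by \(1\)-Lipschitz surjections \cite{ES}. These statements do not say which families of bundles occur, nor whether the norms can vary continuously with \(p\).

In this paper we solve the problem in its local form, for arbitrary complete and separable spaces. The weak gradient on a set is not determined by the restriction of the measure to that set, because curves may leave it and come back. We therefore fix \((\X,\sfd,\mu)\) and ask which families of weak gradients can be observed on it when it is part of a possibly larger space. We prove three theorems.
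\begin{itemize}
\item Theorem \ref{thm:main} shows that these families are exactly those induced by increasing families of modules of Weaver derivations. Each of them is obtained, for all exponents at once, by attaching countably many arcs to \(\X\) and changing \(\mu\) arbitrarily little in total variation.
\item Theorem \ref{thm:eucl} shows that in \(\R^n\), \(n\geq2\), no new points are needed: every increasing family of sub-bundles of the decomposability bundle of \(\mu\) agrees \(\mu\)-a.e.\ with the family of tangent bundles of a nearby measure.
\item Theorem \ref{thm:jumps} shows that if \(\mathcal H^{N+1}(\X)=0\), then at almost every point there are at most \(N\) critical exponents, the same for all functions, between which the weak gradients are constant.
\end{itemize}
By Corollary \ref{cor:sharp}, the critical exponents can be any Borel functions, while in infinite dimension \(p\mapsto|\D f|_{p,\mu}\) can be any non-decreasing function with values in \([0,\Lip(f)]\). We do not obtain doubling measures; see Section \ref{s:weights} for the limits of the results.

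The necessary conditions rest on the known duality between weak gradients and derivations with divergence, due to Di Marino \cite{DM}. The main work is the converse. To make a derivation visible to the Sobolev calculus, we complete it to a divergence-free one by adding arcs. Closing up a single \(1\)-current in this way, through the Lipschitz-free space, is an idea of Arroyo-Rabasa--Bouchitt\'e \cite{AB} and Bate--Caputo--Tak\'a\v c--Valentine--Wald \cite{BCTVW}; see also \cite{BD}. Our difficulty is to ensure that nothing else becomes visible, and that nothing becomes visible at too small an exponent. We achieve this by routing the arcs optimally for distances that penalise a sequence of oscillating functions, similar to those in Alberti's Lusin-type theorem \cite{Alb}. As in \cite{DS}, the critical exponent is then encoded by a degenerate weight.

\subsection*{List of symbols}
The following notation recurs throughout.
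\begin{longtable}{p{2.1cm} p{11.8cm}}
\(|\D f|_{p,\mu}\) & minimal \(p\)-weak upper gradient; see Definition \ref{def:wug}.\\
\(\mathscr X(\mu)\), \(|b|\) & module of derivations and its pointwise norm; see Definition \ref{def:der}.\\
\(|\d f|_\M\) & norm of the differential along a submodule \(\M\); see \eqref{eq:dM}.\\
\(\T_p(\mu)\) & module generated by the derivations in \(L^q\) with divergence in \(L^q\); see Definition \ref{def:div}.\\
\(\mathcal F(\X)\), \([b]\) & Lipschitz-free space and the element induced by \(b\); see \eqref{eq:bracket}.\\
\(T^p_\mu\), \(V(\mu,\cdot)\) & tangent and decomposability bundles; see Section \ref{ss:bundles}.
\end{longtable}

\section{Preliminaries}
All exponents belong to \((1,\infty)\), and \(q\) always stands for the conjugate of \(p\). A \textbf{metric measure space} \((\X,\sfd,\mu)\) is a complete and separable metric space with a finite Borel measure \(\mu\neq0\). We write \(\LIP(\X)\) and \(\LIP_b(\X)\) for the Lipschitz and the bounded Lipschitz functions, and \(\lip_af(x)\coloneqq\inf_{t>0}\Lip(f|_{B_t(x)})\). The symbol \(\bigvee\) denotes the essential supremum of a family of functions. It is always attained by a countable subfamily.

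\begin{definition}[Extension]
An \textbf{extension} of \((\X,\sfd,\mu)\) is a metric measure space \((\Y,\sfd,\nu)\) that contains \(\X\) as a metric subspace and satisfies \(\mu\ll\nu\).
\end{definition}

In particular, every space is an extension of itself.

\subsection{Sobolev calculus}
Following \cite{AGS}, a \textbf{\(q\)-test plan} is a Borel probability measure \(\pi\) on \(C([0,1];\X)\), concentrated on absolutely continuous curves, such that \(\iint_0^1|\dot\gamma_t|^q\,\d t\,\d\pi<\infty\) and such that the law of \(\gamma_t\) is at most \(C\mu\), with \(C\) independent of \(t\).

\begin{definition}[Weak upper gradient]\label{def:wug}
A function \(0\leq G\in L^p(\mu)\) is a \textbf{\(p\)-weak upper gradient} of \(f\in\LIP(\X)\) if
\begin{equation}\label{eq:wug}
\int f(\gamma_1)-f(\gamma_0)\,\d\pi\leq\int\!\!\!\int_0^1G(\gamma_t)|\dot\gamma_t|\,\d t\,\d\pi\quad\text{ for every \(q\)-test plan }\pi.
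\end{equation}
The \(\mu\)-a.e.\ smallest one is denoted by \(|\D f|_{p,\mu}\).
\end{definition}

By H\"older's inequality, the right-hand side of \eqref{eq:wug} is continuous in \(G\in L^p(\mu)\). The quantity \(|\D f|_{p,\mu}\) is sublinear in \(f\) and non-decreasing in \(p\). It is also local: \(|\D f|_{p,\mu}=|\D g|_{p,\mu}\) a.e.\ on \(\{f=g\}\). By McShane's extension theorem, it follows that
\begin{equation}\label{eq:loc}
|\D f|_{p,\mu}\leq\Lip(f|_E)\quad\mu\text{-a.e.\ on }E,\text{ for every Borel set }E\subseteq\X.
\end{equation}
For these facts and the next theorem, see \cite{AGS,ACM}.

\begin{theorem}[Density in energy]\label{thm:density}
For every \(f\in\LIP_b(\X)\) and every \(p\) there are \(f_j\in\LIP_b(\X)\) such that \(f_j\to f\) and \(\lip_af_j\to|\D f|_{p,\mu}\) in \(L^p(\mu)\).
\end{theorem}

\subsection{Derivations}
We use the derivations of Weaver \cite{Wea00}, allowing their norm to be integrable rather than bounded.

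\begin{definition}[Derivation]\label{def:der}
A \textbf{derivation} is a linear map \(b\colon\LIP(\X)\to L^1(\mu)\) such that:
\begin{itemize}
\item[\rm D1)] \(b(fg)=f\,bg+g\,bf\) for all \(f,g\in\LIP_b(\X)\).
\item[\rm D2)] For some \(\rho\in L^1(\mu)\), we have \(|bf|\leq\rho\,\Lip(f|_E)\) a.e.\ on \(E\), for all \(f\) and all Borel sets \(E\).
\item[\rm D3)] If \(f_j\to f\) pointwise and \(\sup_j\Lip(f_j)<\infty\), then \(bf_j\rightharpoonup bf\) weakly in \(L^1(\mu)\).
\end{itemize}
Derivations form an \(L^\infty(\mu)\)-module \(\mathscr X(\mu)\). We set \(|b|\coloneqq\bigvee\{bf:\Lip(f)\leq1\}\).
\end{definition}

By D2), derivations are local: \(bf=bg\) a.e.\ on any Borel set where \(f-g\) is constant. By McShane's theorem, \(|b|\) is therefore the smallest \(\rho\) in D2), and \(|bf|\leq|b|\,\lip_af\). For a submodule \(\M\subseteq\mathscr X(\mu)\), not necessarily closed, we define
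\begin{equation}\label{eq:dM}
|\d f|_\M\coloneqq\bigvee\big\{bf\;:\;b\in\M,\ |b|\leq1\big\}.
\end{equation}
Testing with \(\pm b/(|b|+\varepsilon)\) shows that \(|bf|\leq|b|\,|\d f|_\M\) for every \(b\in\M\). The family in \eqref{eq:dM} is stable under finite maxima, because \(\1_Eb+\1_{\X\setminus E}b'\in\M\) when \(b,b'\in\M\). Hence
\begin{equation}\label{eq:directed}
\int|\d f|_\M\,\d\mu=\sup\bigg\{\int bf\,\d\mu\;:\;b\in\M,\ |b|\leq1\bigg\}.
\end{equation}

\begin{lemma}\label{lem:chain}
Let \(F,\phi\in\LIP(\X)\), let \(\alpha,\lambda\geq0\), and let \(E\neq\varnothing\) be a Borel set such that
\[
|F(x)-F(y)|\leq\alpha\,\sfd(x,y)+\lambda|\phi(x)-\phi(y)|\quad\text{ for all }x,y\in E.
\]
Then \(|bF|\leq\alpha|b|+\lambda|b\phi|\) a.e.\ on \(E\), for every \(b\in\mathscr X(\mu)\).
\end{lemma}
\begin{proof}
Let \((y_i)_i\) be dense in \(E\) and put \(u_i\coloneqq F(y_i)+\alpha\,\sfd(\cdot,y_i)+\lambda|\phi-\phi(y_i)|\). By locality, \(|bu_i|\leq\alpha|b|+\lambda|b\phi|\), and the same bound holds for \(\min_{i\leq j}u_i\). As \(j\to\infty\), these equi-Lipschitz functions decrease to a Lipschitz function that equals \(F\) on \(E\). We conclude by D3) and locality.
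\end{proof}

\subsubsection*{Derivations with divergence}
\begin{definition}\label{def:div}
We denote by \(\Der_q(\mu)\) the set of \(b\in\mathscr X(\mu)\) with \(|b|\in L^q(\mu)\) for which there is \({\rm div}\,b\in L^q(\mu)\) such that \(\int bf\,\d\mu=-\int f\,{\rm div}\,b\,\d\mu\) for all \(f\in\LIP_b(\X)\). We denote by \(\T_p(\mu)\) the module of finite sums \(\sum_ih_ib_i\) with \(h_i\in L^\infty(\mu)\) and \(b_i\in\Der_q(\mu)\).
\end{definition}

Since \(\mu\) is finite, \(\T_p(\mu)\subseteq\T_r(\mu)\) when \(p\leq r\). The next result is a form of the duality theorem of \cite{DM}. We include the proof because our conventions differ slightly.

\begin{proposition}\label{prop:dual}
For every \(f\in\LIP(\X)\) and every \(p\), it holds that \(|\D f|_{p,\mu}=|\d f|_{\T_p(\mu)}\).
\end{proposition}
\begin{proof}
Both sides are local, so by truncation we may assume that \(f\) is bounded. Take \(f_j\) as in Theorem \ref{thm:density} and let \(b\in\Der_q(\mu)\). The functions \(bf_j\) are equi-integrable, because \(|bf_j|\leq|b|\,\lip_af_j\) and the right-hand side converges in \(L^1(\mu)\). For \(g\in\LIP_b(\X)\),
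\[
\int g\,bf_j\,\d\mu=-\int f_j\,(g\,{\rm div}\,b+bg)\,\d\mu\longrightarrow-\int f\,(g\,{\rm div}\,b+bg)\,\d\mu=\int g\,bf\,\d\mu.
\]
Thus \(bf_j\rightharpoonup bf\) in \(L^1(\mu)\), and this convergence extends to every \(b\in\T_p(\mu)\). If moreover \(|b|\leq1\), then \(bf_j\leq\lip_af_j\) gives \(bf\leq|\D f|_{p,\mu}\).

Conversely, let \(\pi\) be a \(q\)-test plan. Define \(b_\pi\) and \(\rho_\pi\) by requiring, for bounded Borel \(g\) and Lipschitz \(u\), that
\[
\int g\,b_\pi u\,\d\mu=\int\!\!\!\int_0^1g(\gamma_t)(u\circ\gamma)'_t\,\d t\,\d\pi,\qquad
\int g\,\rho_\pi\,\d\mu=\int\!\!\!\int_0^1g(\gamma_t)|\dot\gamma_t|\,\d t\,\d\pi.
\]
Then \(\rho_\pi\in L^q(\mu)\) by H\"older's inequality. Properties D1)--D3) hold for differentiation along a single absolutely continuous curve, and hence, by integration, for \(b_\pi\) with \(\rho=\rho_\pi\). Also \(\int b_\pi u\,\d\mu=\int u(\gamma_1)-u(\gamma_0)\,\d\pi\), so \(b_\pi\) has bounded divergence. Therefore \(b_\pi\in\Der_q(\mu)\) and
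\[
\int f(\gamma_1)-f(\gamma_0)\,\d\pi=\int b_\pi f\,\d\mu\leq\int|\d f|_{\T_p(\mu)}\,\rho_\pi\,\d\mu.
\]
This says that \(|\d f|_{\T_p(\mu)}\) is a \(p\)-weak upper gradient of \(f\).
\end{proof}

\subsection{Molecules and arcs}
\subsubsection*{The Lipschitz-free space}
A \textbf{molecule} is a finitely supported signed measure of total mass zero, viewed as a functional on \(\LIP(\X)\). The \textbf{Lipschitz-free space} \(\mathcal F(\X)\) is the closure of the molecules for the norm \(\|\Lambda\|\coloneqq\sup\{\Lambda(F):\Lip(F)\leq1\}\). It is separable, its dual is the space of Lipschitz functions vanishing at a base point, and on bounded sets weak\(^*\) convergence is pointwise convergence \cite[Chapter 3]{Wea18}. By D3) and the Krein--\v Smulian theorem, for each \(b\in\mathscr X(\mu)\) the functional
\begin{equation}\label{eq:bracket}
[b](F)\coloneqq\int bF\,\d\mu
\end{equation}
belongs to \(\mathcal F(\X)\). We also use the finite Kantorovich--Rubinstein theorem. Given a molecule \(A\) and any distance \(\varrho\) on \(\X\), there are finitely many \(a_i>0\) and points \(x_i\neq y_i\) in the support of \(A\) with
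\begin{equation}\label{eq:KR}
A=\sum_ia_i(\delta_{y_i}-\delta_{x_i}),\qquad\sum_ia_i\,\varrho(x_i,y_i)=\sup\big\{A(F):F\text{ is \(1\)-Lipschitz for }\varrho\big\}.
\end{equation}

\subsubsection*{Attaching arcs}
Take at most countably many pairs \(x_i\neq y_i\) in \(\X\). For each \(i\), glue to \(\X\) a new interval of length \(\sfd(x_i,y_i)\) with endpoints \(x_i\) and \(y_i\), and give the resulting space \(\Y\) the gluing distance. Then \(\Y\) is complete and separable, and it contains \(\X\) and each interval isometrically. We say that \(\Y\) is obtained by \textbf{attaching arcs} to \(\X\). We always extend \(f\in\LIP(\X)\) to \(\Y\) affinely along the new intervals. This preserves the Lipschitz constant, the supremum norm, and pointwise convergence.

\subsection{Bundles in the Euclidean space}\label{ss:bundles}
Let \(\mu\) be a finite measure on \(\R^n\). A \textbf{bundle} \(V\) is a Borel map assigning a linear subspace \(V(x)\subseteq\R^n\) to each point, and \(\pr_V\) is the orthogonal projection onto it. The \textbf{tangent bundle} \(T^p_\mu\) of \cite{BBS} is the \(\mu\)-a.e.\ smallest bundle containing every vector field \(v\in L^q(\mu;\R^n)\) such that the distribution \({\rm div}(v\mu)\) has a density in \(L^q(\mu)\). By \cite[Theorem 3.2]{PR} and locality,
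\begin{equation}\label{eq:PR}
|\D f|_{p,\mu}=|\pr_{T^p_\mu}\nabla f|\quad\mu\text{-a.e., for every }f\in C^1(\R^n)\cap\LIP(\R^n).
\end{equation}

Let \(V(\mu,\cdot)\) be the \textbf{decomposability bundle} of Alberti and Marchese \cite{AM}. We need only the following properties, for which we refer to \cite[Theorems 1.3 and 2.4]{ABM}. The last one relies on \cite{DPR}.

\begin{theorem}\label{thm:ABM}
Let \(v\in L^1(\mu;\R^n)\). Say that \(f_j\to f\) if the convergence is uniform and the Lipschitz constants are bounded, and give \(L^1(\mu)\) its weak topology.
\begin{itemize}
\item[\rm i)] If \(v\in V(\mu,\cdot)\) a.e., then the directional derivative \(\partial_vf\) exists \(\mu\)-a.e.\ for every \(f\in\LIP(\R^n)\), and \(\partial_v\colon\LIP(\R^n)\to L^1(\mu)\) is linear and sequentially continuous.
\item[\rm ii)] Otherwise, \(\partial_v\colon C^1_c(\R^n)\to L^1(\mu)\) is not sequentially continuous.
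\item[\rm iii)] \(V(\mu,\cdot)=\R^n\) a.e.\ if and only if \(\mu\ll\mathcal L^n\).
\end{itemize}
\end{theorem}

It follows that
\begin{equation}\label{eq:XRn}
\mathscr X(\mu)=\big\{\partial_v\;:\;v\in L^1(\mu;\R^n),\ v\in V(\mu,\cdot)\text{ a.e.}\big\},\qquad|\partial_v|=|v|.
\end{equation}
Indeed, such an operator \(\partial_v\) satisfies D1), and D3) follows from i) by a cut-off. If \(f=0\) on \(E\), then \(f\) is the limit of the functions \({\rm sign}(f)(|f|-1/j)^+\), which vanish near \(E\). So \(\partial_v\) is local, and D2) holds with \(\rho=|v|\). Linear functions show that \(|\partial_v|=|v|\). Conversely, given \(b\in\mathscr X(\mu)\), put \(v\coloneqq(bx_1,\ldots,bx_n)\). Applying D2) on small balls gives \(bf=v\cdot\nabla f\) for Lipschitz \(f\) of class \(C^1\). Hence \(v\in V(\mu,\cdot)\) by ii), and \(b=\partial_v\) by mollification.

\section{Main results}
Our first theorem describes all possible families of weak gradients.

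\begin{theorem}[Classification of the weak gradients]\label{thm:main}
Let \((\X,\sfd,\mu)\) be a metric measure space. For each \(p\in(1,\infty)\), let a map \(\mathcal G_p\colon\LIP(\X)\to L^\infty(\mu)\) be given. The following are equivalent:
\begin{itemize}
\item[\rm a)] There is an extension \((\Y,\sfd,\nu)\) such that
\[
|\D F|_{p,\nu}=\mathcal G_p(F|_\X)\quad\mu\text{-a.e., for every }p\in(1,\infty)\text{ and }F\in\LIP(\Y).
\]
\item[\rm b)] There are submodules \(\M_p\subseteq\mathscr X(\mu)\), with \(\M_p\subseteq\M_r\) for \(p\leq r\), such that
\[
\mathcal G_p(f)=|\d f|_{\M_p}\quad\text{ for every }p\in(1,\infty)\text{ and }f\in\LIP(\X).
\]
\end{itemize}
If they hold and \(\varepsilon>0\), then one can obtain \(\Y\) by attaching arcs to \(\X\), and choose \(\nu\) so that \(\nu|_\X\) is equivalent to \(\mu\) and \(|\nu-\mu|(\Y)\leq\varepsilon\).
\end{theorem}

In the Euclidean space, the construction can be carried out without changing the ambient space.

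\begin{theorem}[Classification of the tangent bundles]\label{thm:eucl}
Let \(n\geq2\), let \(\mu\neq0\) be a finite measure on \(\R^n\), and let \((V_p)_{p\in(1,\infty)}\) be bundles. The following are equivalent:
\begin{itemize}
\item[\rm a)] There is a finite measure \(\nu\gg\mu\) on \(\R^n\) such that \(T^p_\nu=V_p\) holds \(\mu\)-a.e., for every \(p\).
\item[\rm b)] \(V_p\subseteq V_r\subseteq V(\mu,\cdot)\) holds \(\mu\)-a.e., whenever \(p\leq r\).
\end{itemize}
If they hold and \(\varepsilon>0\), then one can take \(\nu=w\mu+\sigma\) with \(|\nu-\mu|(\R^n)\leq\varepsilon\), where \(w>0\) a.e.\ and \(\sigma\) is concentrated on countably many \(\mu\)-negligible segments.
\end{theorem}

Both theorems are proved in Section \ref{ss:proofmain}. In finite dimension, the dependence on \(p\) is rigid.

\begin{theorem}[Finitely many critical exponents]\label{thm:jumps}
Let \((\X,\sfd,\mu)\) be a metric measure space with \(\mathcal H^{N+1}(\X)=0\) for some \(N\in\N\). Then there are Borel functions \(p_1,\ldots,p_N\colon\X\to[1,\infty]\) such that, for all exponents \(p<r\) and every \(f\in\LIP(\X)\),
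\[
|\D f|_{p,\mu}=|\D f|_{r,\mu}\quad\mu\text{-a.e.\ on }\big\{x\;:\;p_i(x)\notin[p,r]\text{ for }i=1,\ldots,N\big\}.
\]
\end{theorem}

The proof is in Section \ref{ss:proofjumps}. Theorem \ref{thm:main} shows that this statement is optimal.

\begin{corollary}\label{cor:sharp}
The following hold:
\begin{itemize}
\item[\rm i)] Let \(N\geq1\) and let \(p_1,\ldots,p_N\colon[0,1]^N\to[1,\infty]\) be Borel. The Euclidean cube with the Lebesgue measure has an extension \((\Y,\sfd,\nu)\) of Hausdorff dimension \(N\) such that, for all \(p\) and \(F\in\LIP(\Y)\),
\[
|\D F|_{p,\nu}^2=\sum_{i=1}^N\1_{\{p_i<p\}}(\partial_iF)^2\quad\text{ a.e.\ on }[0,1]^N.
\]
\item[\rm ii)] Let \(\varphi\colon(1,\infty)\to[0,1]\) be non-decreasing and let \(\varepsilon>0\). There are a metric measure space \((\Y,\sfd,\nu)\), a compact set \(\X\subseteq\Y\) with \(\nu(\Y\setminus\X)\leq\varepsilon\nu(\Y)\), and a \(1\)-Lipschitz function \(f\), such that \(|\D f|_{p,\nu}=\varphi(p)\) a.e.\ on \(\X\), for every \(p\).
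\end{itemize}
\end{corollary}
\begin{proof}
{\bf i)} Apply Theorem \ref{thm:main} to the modules \(\M_p\) generated by \(\1_{\{p_i<p\}}\partial_i\), \(i=1,\ldots,N\).
\smallskip

\noindent{\bf ii)} Let \((e_k)_k\) be an orthonormal basis of \(H\coloneqq L^2(0,1)\). Let \(\X\coloneqq\{\sum_kt_ke_k:0\leq t_k\leq2^{-k}\}\), with the product \(\mu\) of the uniform probability measures. By the theorems of Fubini and Rademacher, the partial derivatives \(\partial_k\) are derivations and \(\sum_k(\partial_kf)^2\leq\Lip(f)^2\) a.e. Hence \(\partial_v\coloneqq\sum_k\langle v,e_k\rangle\partial_k\) is a derivation for each bounded Borel map \(v\colon\X\to H\), and linear functions show that \(|\partial_v|=\|v\|_H\). Let \(\M_p\) consist of the \(\partial_v\) such that \(v\) takes values in the subspace \(L^2(0,\varphi(p)^2)\). For \(f\coloneqq\langle\cdot,\1_{(0,1)}\rangle\) we have \(|\d f|_{\M_p}=\varphi(p)\), and Theorem \ref{thm:main} applies.
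\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:eucl}}\label{ss:proofmain}
Multiplying a measure by a constant does not change its weak gradients, so we assume that \(\mu(\X)=1\). Until the end of Proposition \ref{prop:network}, we fix \(\varepsilon\in(0,1)\), an increasing family \((\M_p)_p\) of submodules of \(\mathscr X(\mu)\), and a non-empty set \(\mathscr L\) of \(1\)-Lipschitz functions on \(\X\). We begin by reducing the problem to countably many requirements.

\begin{lemma}\label{lem:count}
There are sequences \((b_k,r_k)_{k\geq1}\) and \((f_m,g_m,s_m)_{m\geq1}\), in which \(r_k,s_m\in(1,\infty)\) and every term is repeated infinitely often, such that:
\begin{itemize}
\item[\rm i)] \(b_k\in\M_{r_k}\) and \(|b_k|\leq1\). Moreover, \(|\d f|_{\M_p}=\sup\{|b_kf|:r_k\leq p\}\) for all \(p\) and \(f\in\LIP(\X)\).
\item[\rm ii)] \(f_m\in\mathscr L\), and \(g_m\) is a Borel function with \(|\d f_m|_{\M_{s_m}}\leq g_m\leq1\). Moreover, for all \(p\) and \(f\in\mathscr L\) there are indices \(m_j\) with \(s_{m_j}\geq p\) such that \(f_{m_j}\to f\) pointwise and \(g_{m_j}\to|\d f|_{\M_p}\) in \(L^1(\mu)\).
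\end{itemize}
\end{lemma}
\begin{proof}
Let \((C_p)_p\) be an increasing family of non-empty subsets of a separable metrisable space. For each \(U\) in a countable base, let \(I_U\coloneqq\{p:C_p\cap U\neq\varnothing\}\). Choose a countable set \(J_U\subseteq I_U\) such that every \(p\in I_U\) satisfies \(p\geq r\) for some \(r\in J_U\), and choose a point of \(C_r\cap U\) for each \(r\in J_U\). This gives countably many pairs \((z_k,r_k)\) with \(z_k\in C_{r_k}\), such that \(\{z_k:r_k\leq p\}\) is dense in \(C_p\) for every \(p\). The same holds for decreasing families, with the inequalities reversed.

Apply this to \(C_p\coloneqq\{[b]:b\in\M_p,\ |b|\leq1\}\subseteq\mathcal F(\X)\), and write \(z_k=[b_k]\) with \(b_k\in\M_{r_k}\) and \(|b_k|\leq1\). The function \(\sup\{|b_kf|:r_k\leq p\}\) is at most \(|\d f|_{\M_p}\), and by \eqref{eq:directed} its integral is at least \(\int|\d f|_{\M_p}\,\d\mu\). This proves i). For ii), use the decreasing family \(\{(f,g)\in\mathscr L\times L^1(\mu):|\d f|_{\M_p}\leq g\leq1\}\), noting that pointwise convergence on \(\mathscr L\) is separable and metrisable. Finally, relabel so that each term is repeated infinitely often.
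\end{proof}

The next lemma lowers the slope of \(f\) on a large set, by a perturbation that finitely many given derivations hardly see. It is essential that the Lipschitz constant of the perturbation does not depend on \(\delta\).

\begin{lemma}[Oscillating perturbations]\label{lem:saw}
Let \(\M\subseteq\mathscr X(\mu)\) be a submodule, and let \(\beta_1,\ldots,\beta_l\in\M\) satisfy \(|\beta_i|\leq1\). Let \(f\) be \(1\)-Lipschitz, let \(|\d f|_\M\leq g\leq1\), and let \(\eta,\delta\in(0,1)\). Then there are a Borel set \(S\) and \(\phi\in\LIP(\X)\) such that
\[
\mu(\X\setminus S)\leq\eta,\qquad0\leq\phi\leq\delta,\qquad\Lip(\phi)\leq\frac5\eta,\qquad\int|\beta_i\phi|\,\d\mu\leq\delta\quad(i=1,\ldots,l),
\]
and \(S\) is a countable union of Borel sets \(E\) with \(\Lip((f-\phi)|_E)\leq g\) a.e.\ on \(E\).

If \(\X=\R^n\) and \(f\) is linear, then \(\phi\) can be chosen in \(C^\infty_c(\R^n\setminus Z_0)\), for any given closed set \(Z_0\) with \(\mu(Z_0)=0\).
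\end{lemma}
\begin{proof}
Put \(\kappa\coloneqq\eta\delta/10\). We claim that there are finitely many disjoint compact sets \(C_a\) and \(1\)-Lipschitz functions \(u_a\) such that
\begin{equation}\label{eq:pieces}
\mu\Big(\X\setminus\bigcup_aC_a\Big)\leq\kappa,\qquad\Lip(u_a)\leq g\ \text{ and }\ |\beta_i(f-u_a)|\leq\kappa\quad\text{ a.e.\ on }C_a.
\end{equation}
If \(l=0\), take \(u_a=0\). Otherwise, for \(c\in\Q^l\) let \(\beta_c\coloneqq\sum_ic_i\beta_i\). Choose a countable set \(\mathscr U\) of \(1\)-Lipschitz functions, stable under rational convex combinations, such that \(|\beta_c|=\sup_{u\in\mathscr U}\beta_cu\) for all \(c\in\Q^l\). For a.e.\ \(x\), the closure \(Q(x)\) of \(\{(\beta_iu(x))_i:u\in\mathscr U\}\) is a compact convex subset of \(\R^l\), whose support function at \(c\in\Q^l\) is \(|\beta_c|(x)\). Since \(\beta_cf\leq g|\beta_c|\), the vector \((\beta_if(x))_i\) lies in \(g(x)Q(x)\). So there are \(u\in\mathscr U\) and a rational \(t\in[0,g(x)]\) with \(|\beta_if(x)-t\beta_iu(x)|\leq\kappa\) for all \(i\). There are only countably many functions \(tu\), so \eqref{eq:pieces} follows by inner regularity.

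Choose Lipschitz functions \(\chi_a\colon\X\to[0,1]\) with disjoint supports and \(\chi_a=1\) on \(C_a\). Choose a smooth \(1\)-periodic function \(\psi\colon\R\to[0,1]\) with \(|\psi'|\leq2/\eta\), and with \(\psi'=1\) on an interval \(J\) of length \(1-\eta/2\). For \(t\in(0,\delta)\) and \(z\in[0,1]\), set
\[
\phi\coloneqq\sum_at\,\chi_a\,\psi\Big(\frac{f-u_a}t+z\Big),\qquad
S\coloneqq\bigcup_a\bigcup_{j\in\mathbb Z}\Big(C_a\cap\Big\{\frac{f-u_a}t+z\in J+j\Big\}\Big).
\]
The summands of \(\phi\) are non-negative and have disjoint supports, so \(\phi\) is their maximum. Thus \(0\leq\phi\leq\delta\), and \(\Lip(\phi)\leq4/\eta+t\max_a\Lip(\chi_a)\leq5/\eta\) if \(t\) is small. Having fixed such a \(t\), Fubini's theorem gives \(z\) with \(\mu(\bigcup_aC_a\setminus S)\leq\eta/2\). Hence \(\mu(\X\setminus S)\leq\eta\). On each of the sets forming \(S\), the function \(f-\phi\) equals \(u_a\) plus a constant. By Lemma \ref{lem:chain} with \(\alpha=0\), we have \(|\beta_i\phi|\leq2\kappa/\eta\) on \(C_a\). Elsewhere \(|\beta_i\phi|\leq5/\eta\). Therefore \(\int|\beta_i\phi|\,\d\mu\leq7\kappa/\eta\leq\delta\).

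In the Euclidean case, \eqref{eq:XRn} allows us to take \(\mathscr U\) consisting of linear functions. We can also take the sets \(C_a\) disjoint from \(Z_0\), and \(\chi_a\in C^\infty_c(\R^n\setminus Z_0)\).
\end{proof}

\subsubsection*{Networks}
Fix the sequences of Lemma \ref{lem:count}. We choose numbers \(\eta_m>0\) recursively, and write
\[
L_m\coloneqq5/\eta_m,\qquad\lambda_m\coloneqq L_m^{s_m},\qquad\omega_{k,m}\coloneqq(2^m\eta_m)^{r_k-1}.
\]
Each \(\eta_m\) is taken so small that the following finitely many conditions hold:
\begin{align}
10\,m\,\eta_m&\leq\varepsilon\,2^{-m},\label{eq:P1}\\
m\,\eta_m&\leq2^{-m}(j\lambda_j)^{-1}&&\text{for all }j<m,\label{eq:P2}\\
2^{m(r_k-1)}\eta_m^{\,r_k-s_m}&\leq m^{-2}&&\text{for all }k\leq m\text{ with }r_k>s_m.\label{eq:P3}
\end{align}
In particular, \(\omega_{k,m}\leq1\) and
\begin{equation}\label{eq:tail}
\lambda_m\sum_{j>m}j\,\eta_j\leq\frac1m\quad\text{ for every }m.
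\end{equation}

Let \(\Y\) be obtained by attaching arcs to \(\X\), where we allow \(\Y=\X\). An \textbf{edge} is an isometric embedding \(\gamma\colon[0,\ell_\gamma]\to\Y\) with \(\ell_\gamma>0\) and \(\mu(\gamma((0,\ell_\gamma)))=0\), together with a coefficient \(a_\gamma>0\). Edges may overlap.

\begin{definition}[Network]\label{def:network}
A \textbf{network} in \(\Y\) consists of Borel sets \(S_m\subseteq\X\), functions \(\phi_m\in\LIP(\X)\), and finite families of edges \(\Gamma_{k,m}\), \(1\leq k\leq m\), with the properties below. We write
\[
K_k\coloneqq\bigcap_{m\geq k}S_m,\qquad\tau_{k,m}\coloneqq\sum_{\gamma\in\Gamma_{k,m}}a_\gamma\,\gamma_\#\mathcal L^1.
\]
\begin{itemize}
\item[\rm N1)] \(\mu(\X\setminus S_m)\leq\eta_m\), \(|\phi_m|\leq1/m\) and \(\Lip(\phi_m)\leq L_m\). The set \(S_m\) is a countable union of Borel sets \(E\) with \(\Lip((f_m-\phi_m)|_E)\leq g_m\) \(\mu\)-a.e.\ on \(E\).
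\item[\rm N2)] \(\phi_m\circ\gamma\) is of class \(C^1\) for each edge \(\gamma\) of the network, and \(|(\phi_m\circ\gamma)'|\leq1/m\) if \(\gamma\in\Gamma_{k,j}\) with \(j<m\).
\item[\rm N3)] \(\tau_{k,m}(\Y)\leq8\eta_m\). If \(r_k\leq s_m\), then also \(\lambda_m\sum_{\gamma\in\Gamma_{k,m}}a_\gamma\int_0^{\ell_\gamma}|(\phi_m\circ\gamma)'|\,\d t\leq8\eta_m\).
\item[\rm N4)] For every \(k\) and \(F\in\LIP(\Y)\),
\[
\sum_{m\geq k}\,\sum_{\gamma\in\Gamma_{k,m}}a_\gamma\big(F(\gamma(\ell_\gamma))-F(\gamma(0))\big)=\eta_k\int_{K_k}b_k(F|_\X)\,\d\mu.
\]
\end{itemize}
\end{definition}

\begin{proposition}[Measure induced by a network]\label{prop:network}
Given a network, define
\[
w\coloneqq\1_{K_1}+\sum_k\eta_k\1_{K_k},\qquad\sigma\coloneqq\sum_{k\leq m}\omega_{k,m}\tau_{k,m},\qquad\nu\coloneqq w\mu+\sigma.
\]
Then \(w>0\) \(\mu\)-a.e.\ and \(|\nu-\mu|(\Y)\leq\varepsilon\). Moreover,
\begin{equation}\label{eq:goal}
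|\D f|_{p,\nu}=|\d f|_{\M_p}\quad\mu\text{-a.e., for every }p\text{ and }f\in\mathscr L.
\end{equation}
\end{proposition}
\begin{proof}
We have \(\mu(\X\setminus K_k)\leq\sum_{m\geq k}\eta_m\to0\), so \(0<w\leq2\) a.e. By N3) and \eqref{eq:P1},
\[
|\nu-\mu|(\Y)\leq\mu(\X\setminus K_1)+\sum_k\eta_k+8\sum_mm\,\eta_m\leq\varepsilon.
\]
Let \(Z\) be the union of the sets \(\gamma((0,\ell_\gamma))\) over all edges of the network. Then \(\nu|_Z=\sigma\) and \(\nu|_{\Y\setminus Z}=w\mu\).
\smallskip

{\bf Step 1: proof of \(\geq\) in \eqref{eq:goal}.}\\
Fix \(k\), and let \(p\coloneqq r_k\). For \(F\in\LIP(\Y)\), let \(\beta F\) be the density with respect to \(\nu\) of the finite signed measure
\[
\eta_k\,b_k(F|_\X)\,\mu|_{K_k}-\sum_{m\geq k}\,\sum_{\gamma\in\Gamma_{k,m}}a_\gamma\,\gamma_\#\big((F\circ\gamma)'\,\mathcal L^1\big).
\]
Properties D1)--D3) hold for each term, and \(\sum_m\tau_{k,m}(\Y)<\infty\). Hence \(\beta\in\mathscr X(\nu)\) and \(|\beta|\leq\rho\), where \(\rho\nu=\eta_k\mu|_{K_k}+\sum_m\tau_{k,m}\).

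Since \((p-1)(q-1)=1\), we have \(\omega_{k,m}^{1-q}=(2^m\eta_m)^{-1}\). So H\"older's inequality and N3) give, for every Borel function \(h\geq0\),
\[
\sum_m\int h\,\d\tau_{k,m}\leq\|h\|_{L^p(\nu)}\Big(\sum_m\omega_{k,m}^{1-q}\,\tau_{k,m}(\Y)\Big)^{1/q}\leq8^{1/q}\|h\|_{L^p(\nu)}.
\]
As \(\eta_k\mu|_{K_k}\leq\nu\), it follows that \(\rho\in L^q(\nu)\). By N4), \({\rm div}\,\beta=0\). Thus \(\beta\in\Der_q(\nu)\), and the module \(\T_p(\nu)\) contains \(\1_{K_k\setminus Z}\,w\,\eta_k^{-1}\beta\). This is the derivation \(F\mapsto\1_{K_k\setminus Z}\,b_k(F|_\X)\), whose norm is at most \(1\). Proposition \ref{prop:dual} yields
\[
|b_k(F|_\X)|\leq|\D F|_{r_k,\nu}\quad\mu\text{-a.e.\ on }K_k.
\]
The pair \((b_k,r_k)\) occurs with arbitrarily large indices, so this holds \(\mu\)-a.e.\ on \(\X\). We conclude by Lemma \ref{lem:count} i) and the monotonicity of the weak gradient in the exponent.
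\smallskip

{\bf Step 2: proof of \(|\D f_m|_{s_m,\nu}\leq g_m\) \(\mu\)-a.e.}\\
Fix one of the triples, call it \((f,g,s)\), and let \(m\) run through the infinitely many indices with \((f_m,g_m,s_m)=(f,g,s)\). Note that \(\lambda_m=L_m^s\) for these indices. Let \(G\coloneqq g\) on \(\X\setminus Z\) and \(G\coloneqq1\) elsewhere. By N1) and \eqref{eq:loc}, we have \(\nu\)-a.e.
\begin{equation}\label{eq:error}
|\D(f-\phi_m)|_{s,\nu}\leq G+e_m,\qquad e_m\coloneqq(1+L_m)\1_{\X\setminus(S_m\cup Z)}+|\D\phi_m|_{s,\nu}\1_Z.
\end{equation}
We claim that \(e_m\to0\) in \(L^s(\nu)\). On \(\X\setminus S_m\) we have \(w\leq\sum_{k>m}\eta_k\). So, by \eqref{eq:tail}, the first term of \(e_m\) contributes at most \(2^s/m\) to \(\int e_m^s\,\d\nu\).

For the second term, apply \eqref{eq:loc} to short subintervals of an edge \(\gamma\). Since \(\phi_m\circ\gamma\) is of class \(C^1\), this gives \(|\D\phi_m|_{s,\nu}\circ\gamma\leq|(\phi_m\circ\gamma)'|\) a.e. Hence
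\[
\int_Z|\D\phi_m|^s_{s,\nu}\,\d\nu\leq\sum_{k\leq j}I_{k,j},\qquad I_{k,j}\coloneqq\omega_{k,j}\sum_{\gamma\in\Gamma_{k,j}}a_\gamma\int_0^{\ell_\gamma}|(\phi_m\circ\gamma)'|^s\,\d t.
\]
We split the sum into four parts.
\begin{itemize}
\item The terms with \(j<m\) add up to at most \(m^{-s}\sigma(\Y)\), by N2).
\item The terms with \(j>m\) add up to at most \(8\lambda_m\sum_{j>m}j\eta_j\leq8/m\), by N3) and \eqref{eq:tail}.
\item If \(j=m\) and \(r_k\leq s\), then \(I_{k,m}\leq L_m^{s-1}\cdot8\eta_m/\lambda_m\leq8\eta_m\), by N3). These terms add up to at most \(8m\eta_m\).
\item If \(j=m\) and \(r_k>s\), then \(I_{k,m}\leq8\eta_m\omega_{k,m}L_m^s=8\cdot5^s\,2^{m(r_k-1)}\eta_m^{\,r_k-s}\). By \eqref{eq:P3}, these terms add up to at most \(8\cdot5^s/m\).
\end{itemize}
This proves the claim. By \eqref{eq:error}, the function \(G+e_m\) is an \(s\)-weak upper gradient of \(f-\phi_m\), and \(\phi_m\to0\) uniformly. Passing to the limit in \eqref{eq:wug}, we find that \(G\) is an \(s\)-weak upper gradient of \(f\).
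\smallskip

{\bf Step 3: proof of \(\leq\) in \eqref{eq:goal}.}\\
Given \(p\) and \(f\in\mathscr L\), take \(m_j\) as in Lemma \ref{lem:count} ii). Let \(G_j\coloneqq g_{m_j}\) on \(\X\setminus Z\) and \(G_j\coloneqq1\) elsewhere. By Step 2 and \(s_{m_j}\geq p\), this is a \(p\)-weak upper gradient of \(f_{m_j}\). The functions \(G_j\) are bounded by \(1\), and they converge in \(L^p(\nu)\) to a function that equals \(|\d f|_{\M_p}\) on \(\X\setminus Z\). Also \(f_{m_j}\to f\) pointwise on \(\Y\). We pass to the limit in \eqref{eq:wug}, where the integrand on the left is dominated by \(\sfd(\gamma_0,\gamma_1)\). This gives \(|\D f|_{p,\nu}\leq|\d f|_{\M_p}\) \(\mu\)-a.e.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:eucl}]
\
\smallskip

{\bf Step 1: proof of \({\rm a)}\Rightarrow{\rm b)}\) in Theorem \ref{thm:main}.}\\
Let \(b\in\T_p(\nu)\) have bounded norm. For \(f\in\LIP(\X)\), put \(b^\X f\coloneqq bF\), where \(F\) is any Lipschitz extension of \(f\) to \(\Y\). By locality and \(\mu\ll\nu\), this is a well-defined element of \(L^\infty(\mu)\), and D1) and D2) hold. To check D3), let \(f_j\to f\) pointwise with bounded Lipschitz constants, and take equi-Lipschitz extensions \(F_j\). Every subsequence has a further subsequence converging pointwise to an extension \(F\) of \(f\). Along it, the bounded sequence \(bF_j\) converges to \(bF\) weakly\(^*\) in \(L^\infty(\nu)\), and hence weakly in \(L^1(\mu)\). Thus \(b^\X\in\mathscr X(\mu)\), and \(|b^\X|=|b|\) \(\mu\)-a.e.\ by McShane's theorem.

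The derivations \(b^\X\) obtained in this way form a submodule \(\M_p\), which increases with \(p\). If \(|b^\X|\leq1\), then replacing \(b\) by \(b/\max\{1,|b|\}\) does not change \(b^\X\). Therefore \(|\d(F|_\X)|_{\M_p}=|\d F|_{\T_p(\nu)}\) \(\mu\)-a.e., and b) follows from Proposition \ref{prop:dual}.
\smallskip

{\bf Step 2: proof of \({\rm b)}\Rightarrow{\rm a)}\) in Theorem \ref{thm:main}.}\\
Let \(\mathscr L\) be the set of all \(1\)-Lipschitz functions. By Proposition \ref{prop:network}, homogeneity and locality, it suffices to construct a network whose edges are attached arcs. We proceed by induction on \(m\). Put \(\theta_m\coloneqq\eta_m/(1+\lambda_mL_m)\), and note that all these numbers are fixed in advance.

At stage \(m\), only finitely many edges have been chosen. Take \(\delta\in(0,1/m)\) such that \(\delta\leq\eta_m/\lambda_m\), and \(\delta\leq\ell_\gamma/m\) for each of these edges. Apply Lemma \ref{lem:saw} to \(\M_{s_m}\), \(f_m\), \(g_m\), \(\eta_m\), \(\delta\), and the derivations \(b_k\) with \(k\leq m\) and \(r_k\leq s_m\). Call the resulting set and function \(S_m\) and \(\phi_m\). They satisfy N1). They also satisfy N2), because \(\phi_m\) takes values in \([0,\delta]\) and is affine on attached arcs.

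For \(k\leq m\), define \(\Lambda_{k,m}\coloneqq[\eta_k\1_{S_k\cap\cdots\cap S_m}b_k]\in\mathcal F(\X)\), and choose a molecule \(A_{k,m}\) with
\begin{equation}\label{eq:approx}
\|A_{k,m}-\Lambda_{k,m}\|\leq\min\{\theta_m,\theta_{m+1}\}.
\end{equation}
We set \(A_{k,k-1}=\Lambda_{k,k-1}\coloneqq0\). Then
\[
\Lambda_{k,m}-\Lambda_{k,m-1}=[hb_k]\quad\text{ for some }h\text{ with }|h|\leq1\text{ and }\int|h|\,\d\mu\leq\eta_m.
\]
Indeed, \(h=\eta_m\1_{S_m}\) if \(k=m\), while \(h\) vanishes on \(S_m\) if \(k<m\). Let \(\lambda\coloneqq\lambda_m\) if \(r_k\leq s_m\), and \(\lambda\coloneqq0\) otherwise. In both cases \(\lambda\int|b_k\phi_m|\,\d\mu\leq\eta_m\). Consider the distance
\[
\varrho(x,y)\coloneqq\sfd(x,y)+\lambda|\phi_m(x)-\phi_m(y)|.
\]
By Lemma \ref{lem:chain}, every function \(F\) that is \(1\)-Lipschitz for \(\varrho\) satisfies
\begin{equation}\label{eq:rhoLip}
\Lip(F)\leq1+\lambda_mL_m,\qquad|b_kF|\leq1+\lambda|b_k\phi_m|.
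\end{equation}
Together with \eqref{eq:approx} at stages \(m-1\) and \(m\), this gives
\[
(A_{k,m}-A_{k,m-1})(F)\leq\int|h|\,(1+\lambda|b_k\phi_m|)\,\d\mu+2\theta_m(1+\lambda_mL_m)\leq4\eta_m.
\]
By \eqref{eq:KR}, we can write
\begin{equation}\label{eq:route}
A_{k,m}-A_{k,m-1}=\sum_ia_i(\delta_{y_i}-\delta_{x_i}),\qquad\sum_ia_i\,\varrho(x_i,y_i)\leq4\eta_m.
\end{equation}
For each \(i\), attach an arc from \(x_i\) to \(y_i\) and give it the coefficient \(a_i\). These edges form \(\Gamma_{k,m}\), which completes stage \(m\).

Let \(\Y\) be obtained by attaching the arcs of all stages. Property N3) follows from \eqref{eq:route}. The partial sums in N4) telescope to \(A_{k,m}(F|_\X)\), and \(A_{k,m}\to[\eta_k\1_{K_k}b_k]\) as \(m\to\infty\). So N4) holds too.
\smallskip

{\bf Step 3: proof of \({\rm a)}\Rightarrow{\rm b)}\) in Theorem \ref{thm:eucl}.}\\
Let \(p\leq r\) and \(f(x)\coloneqq\xi\cdot x\). By \eqref{eq:PR}, Step 1 and \eqref{eq:XRn}, we have \(\mu\)-a.e.
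\[
|\pr_{V_p}\xi|=|\D f|_{p,\nu}\leq|\D f|_{r,\nu}=|\pr_{V_r}\xi|,\qquad|\D f|_{r,\nu}\leq|\d f|_{\mathscr X(\mu)}=|\pr_{V(\mu,\cdot)}\xi|.
\]
At \(\mu\)-a.e.\ point, the resulting inequalities between projections hold for all \(\xi\in\Q^n\), and thus for all \(\xi\in\R^n\). The inclusions follow.
\smallskip

{\bf Step 4: proof of \({\rm b)}\Rightarrow{\rm a)}\) in Theorem \ref{thm:eucl}.}\\
Let \(\M_p\coloneqq\{\partial_v:v\in L^1(\mu;\R^n),\ v\in V_p\text{ a.e.}\}\), which is a submodule of \(\mathscr X(\mu)\) by \eqref{eq:XRn}. Let \(\mathscr L\) be the set of linear \(1\)-Lipschitz functions. It suffices to construct a network in \(\Y=\X=\R^n\). Indeed, \eqref{eq:goal} and \eqref{eq:PR} then give \(|\pr_{T^p_\nu}\xi|=|\pr_{V_p}\xi|\) \(\mu\)-a.e.\ for every \(\xi\), and so \(T^p_\nu=V_p\) \(\mu\)-a.e.

Since \(n\geq2\), segments are Lebesgue negligible. By Fubini's theorem, there is a translate \(P\) of \(\Q^n\) such that every segment with endpoints in \(P\) is \(\mu\)-negligible. All our edges will be such segments. We repeat Step 2 with three changes.

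First, we use the last part of Lemma \ref{lem:saw}, taking as \(Z_0\) the union of the edges of the previous stages. Then \(\phi_m\in C^\infty_c(\R^n)\), and N1) and N2) hold.

Second, we choose the molecules \(A_{k,m}\) with support in \(P\). This is possible because \(P\) is dense.

Third, we let \(\varrho(x,y)\) be the infimum of the cost \(\int|\dot\gamma|+\lambda|(\phi_m\circ\gamma)'|\,\d t\) over polygonal paths \(\gamma\) from \(x\) to \(y\). Then \(|x-y|\leq\varrho(x,y)\leq(1+\lambda L_m)|x-y|\). Let \(\alpha>1\). As \(\nabla\phi_m\) is uniformly continuous, the straight path shows that
\[
\varrho(x,y)\leq\alpha|x-y|+\lambda|\phi_m(x)-\phi_m(y)|
\]
whenever \(|x-y|\) is small enough. Applying Lemma \ref{lem:chain} on small balls and letting \(\alpha\to1\), we again obtain \eqref{eq:rhoLip}. Hence \eqref{eq:route} holds, with \(x_i,y_i\in P\).

The cost of a polygonal path is continuous in its vertices. So we can join \(x_i\) to \(y_i\) by a polygonal path with vertices in \(P\) and cost at most \(2\varrho(x_i,y_i)\). Let \(\Gamma_{k,m}\) consist of the oriented sides of these paths, the sides of the \(i\)-th path having coefficient \(a_i\). Then N3) and N4) follow from \eqref{eq:route} as in Step 2.
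\end{proof}

\subsection{Proof of Theorem \ref{thm:jumps}}\label{ss:proofjumps}
We need a bound on the number of independent derivations. Bounds of this kind are known consequences of \cite{DPR}; see \cite{ES,GG}. We derive the version that we use.

\begin{lemma}\label{lem:rank}
Suppose that \(\mathcal H^n(\X)=0\). Then \(\det(b_if_j)_{i,j\leq n}=0\) a.e., for all \(b_1,\ldots,b_n\in\mathscr X(\mu)\) and \(f_1,\ldots,f_n\in\LIP(\X)\).
\end{lemma}
\begin{proof}
Otherwise, the essential range of \((b_if_j)\) contains an invertible matrix. After composing \(f=(f_1,\ldots,f_n)\) with a linear map, we find a set \(E\) of positive measure on which \(|b_if-e_i|\leq1/(2n)\) for all \(i\). Let \(\bar\mu\coloneqq f_\#(\mu|_E)\). The formula \((\bar b_iu)\,\bar\mu\coloneqq f_\#\big(b_i(u\circ f)\,\mu|_E\big)\) defines derivations on \((\R^n,\bar\mu)\). By \eqref{eq:XRn}, \(\bar b_i=\partial_{v_i}\) with \(v_i\in V(\bar\mu,\cdot)\). Testing with the coordinate functions gives \(|v_i-e_i|\leq1/(2n)\), so the \(v_i\) are linearly independent a.e. By Theorem \ref{thm:ABM} iii), \(\bar\mu\ll\mathcal L^n\). This is impossible, as \(\mathcal L^n(f(\X))=0\).
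\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jumps}]
Let \(n_p\) be the essential supremum of the functions \({\rm rank}(b_if_j)\), over all finite families \(b_i\in\T_p(\mu)\) and \(f_j\in\LIP(\X)\). By Lemma \ref{lem:rank}, \(n_p\leq n_r\leq N\) a.e.\ when \(p\leq r\).
\smallskip

{\bf Step 1: the two gradients agree on \(\{n_p=n_r\}\).}\\
Fix \(p<r\), an integer \(0\leq l\leq N\), and \(b\in\T_r(\mu)\) with \(|b|\leq1\). Up to a null set, \(\{n_p=n_r=l\}\) is a countable union of Borel sets \(E\) on which \((b_if_j)_{i,j\leq l}\) is invertible, for some \(b_i\in\T_p(\mu)\) and \(f_j\in\LIP(\X)\) depending on \(E\). On such a set, solve the system \(bf_j=\sum_ih_i\,b_if_j\), \(j\leq l\). After subdividing \(E\), we may assume that the functions \(h_i\) are bounded.

For any \(f\in\LIP(\X)\), the matrix formed with \(b_1,\ldots,b_l,b\) and \(f_1,\ldots,f_l,f\) is singular a.e.\ on \(E\), because \(n_r=l\) there. This forces \(bf=\sum_ih_i\,b_if\) a.e.\ on \(E\). Hence \(\1_Eb\in\T_p(\mu)\), and so \(bf\leq|\d f|_{\T_p(\mu)}\) a.e.\ on \(E\). Taking the supremum over \(b\) and using Proposition \ref{prop:dual}, we get \(|\D f|_{r,\mu}=|\D f|_{p,\mu}\) a.e.\ on \(\{n_p=n_r\}\).
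\smallskip

{\bf Step 2: the critical exponents.}\\
Fix Borel representatives of \(n_t\) for rational \(t>1\), and set
\[
p_i(x)\coloneqq\inf\big\{t\in\Q\cap(1,\infty)\;:\;n_t(x)\geq i\big\},\qquad\inf\varnothing\coloneqq\infty.
\]
Let \(p<r\). Almost everywhere, \(p_i<p\) implies \(n_p\geq i\), and \(p_i>r\) implies \(n_r<i\). Thus \(n_p=n_r\) a.e.\ on the set where no \(p_i\) lies in \([p,r]\), and Step 1 applies.
\end{proof}

\section{Comparison with the case of weights}\label{s:weights}
The examples of \cite{DS} are weights, that is, measures absolutely continuous with respect to the original one. We close by checking that weights cannot suffice for our theorems, even for a single exponent. So the singular part \(\sigma\) cannot be dispensed with.

\begin{proposition}\label{prop:weights}
Let \(\mu\coloneqq\mathcal L^n|_{[0,1]^n}\), and let \(K\subseteq[0,1]^n\) be compact and totally disconnected with \(\mu(K)>0\). Let \(V\coloneqq\R^n\) on \(K\) and \(V\coloneqq\{0\}\) elsewhere. Then \(V\subseteq V(\mu,\cdot)\), but there are no exponent \(p\) and finite measure \(\nu\) equivalent to \(\mu\) with \(T^p_\nu=V\) a.e.
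\end{proposition}
\begin{proof}
The inclusion follows from Theorem \ref{thm:ABM} iii). Suppose that \(T^p_\nu=V\), and let \(\pi\) be a \(q\)-test plan for \(\nu\). Recall from \cite{AGS} that \(|(f\circ\gamma)'_t|\leq|\D f|_{p,\nu}(\gamma_t)|\dot\gamma_t|\) for \(\pi\)-a.e.\ \(\gamma\) and a.e.\ \(t\). Applying this and \eqref{eq:PR} to the coordinate functions, we see that \(\pi\)-a.e.\ \(\gamma\) is locally constant on the open set \(\gamma^{-1}(\R^n\setminus K)\). Such a curve is either constant or contained in \(K\), and in the second case it is again constant. Hence all \(p\)-weak gradients vanish, which contradicts \eqref{eq:PR} on \(K\).
\end{proof}

For any finite measure \(\nu\) on \(\R\), the set where \(T^p_\nu=\R\) agrees with an open set up to a Lebesgue null set \cite{DS}. So the same bundle shows that Theorem \ref{thm:eucl} fails for \(n=1\).

\begin{remark}{\rm
Two finer questions are not addressed here. We do not characterise the families that can be realised by a measure equivalent to \(\mu\), nor those that can be realised by a doubling measure. The necessary conditions in Theorems \ref{thm:main}, \ref{thm:eucl} and \ref{thm:jumps} apply in both cases.
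\fr}\end{remark}

\small
\begin{thebibliography}{99}
\bibitem{Alb} G.~Alberti, \emph{A Lusin type theorem for gradients}, J. Funct. Anal. 100 (1991).
\bibitem{ABM} G.~Alberti, D.~Bate and A.~Marchese, \emph{On the closability of differential operators}, J. Funct. Anal. 289 (2025), 111029.
\bibitem{AM} G.~Alberti and A.~Marchese, \emph{On the differentiability of Lipschitz functions with respect to measures in the Euclidean space}, Geom. Funct. Anal. 26 (2016).
\bibitem{ACM} L.~Ambrosio, M.~Colombo and S.~Di Marino, \emph{Sobolev spaces in metric measure spaces: reflexivity and lower semicontinuity of slope}, Adv. Stud. Pure Math. 67 (2015).
\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Density of Lipschitz functions and equivalence of weak gradients in metric measure spaces}, Rev. Mat. Iberoam. 29 (2013).
\bibitem{AB} A.~Arroyo-Rabasa and G.~Bouchitt\'e, \emph{Structural properties of one-dimensional metric currents: SBV-representations, connectedness and the flat chain conjecture}, arXiv:2508.08212.
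\bibitem{BCTVW} D.~Bate, E.~Caputo, J.~Tak\'a\v c, P.~Valentine and P.~Wald, \emph{Structure of metric 1-currents: approximation by normal currents and representation results}, arXiv:2508.08017.
\bibitem{BB} A.~Bj\"orn and J.~Bj\"orn, \emph{Nonlinear potential theory on metric spaces}, EMS Tracts in Mathematics 17, 2011.
\bibitem{BD} P.~Bouafia and T.~De Pauw, \emph{Another simple proof of the 1-dimensional flat chain conjecture}, arXiv:2603.29683.
\bibitem{BBS} G.~Bouchitt\'e, G.~Buttazzo and P.~Seppecher, \emph{Energies with respect to a measure and applications to low dimensional structures}, Calc. Var. Partial Differential Equations 5 (1997).
\bibitem{Che} J.~Cheeger, \emph{Differentiability of Lipschitz functions on metric measure spaces}, Geom. Funct. Anal. 9 (1999).
\bibitem{DPR} G.~De Philippis and F.~Rindler, \emph{On the structure of \(\mathscr A\)-free measures and applications}, Ann. of Math. 184 (2016).
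\bibitem{DM} S.~Di Marino, \emph{Sobolev and BV spaces on metric measure spaces via derivations and integration by parts}, arXiv:1409.5620.
\bibitem{DS} S.~Di Marino and G.~Speight, \emph{The \(p\)-weak gradient depends on \(p\)}, Proc. Amer. Math. Soc. 143 (2015).
\bibitem{ES} S.~Eriksson-Bique and E.~Soultanis, \emph{Curvewise characterizations of minimal upper gradients and the construction of a Sobolev differential}, Anal. PDE 17 (2024).
\bibitem{GG} L.~Gennaioli and N.~Gigli, \emph{A note about charts built by Eriksson-Bique and Soultanis on metric measure spaces}, arXiv:2210.07010.
\bibitem{GH} N.~Gigli and B.-X.~Han, \emph{Independence on \(p\) of weak upper gradients on RCD spaces}, J. Funct. Anal. 271 (2016).
\bibitem{GN} N.~Gigli and F.~Nobili, \emph{A first-order condition for the independence on \(p\) of weak gradients}, J. Funct. Anal. 283 (2022), 109686.
\bibitem{PR} E.~Pasqualetto and T.~Rajala, \emph{Vector calculus on weighted reflexive Banach spaces}, arXiv preprint, 2023.
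\bibitem{Wea00} N.~Weaver, \emph{Lipschitz algebras and derivations II. Exterior differentiation}, J. Funct. Anal. 178 (2000).
\bibitem{Wea18} N.~Weaver, \emph{Lipschitz algebras}, second edition, World Scientific, 2018.
\end{thebibliography}

\end{document}
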